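# Rational Descartes configurations: a short proof, with integer solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graham, Lagarias, Mallows, Wilks and Yan proved that $\mathbb R^n$ contains a Descartes configuration with rational augmented curvature-center coordinates if and only if $n$ is twice a square or an odd square. Their existence proof uses the Hasse–Minkowski theorem and computes local invariants at every prime. We write down a configuration and check it with one identity. Its coordinates are integers, which answers a question they left open. We also give short proofs of their presentations of the Apollonian groups.

## 1. Introduction

Let $n\ge2$. An oriented sphere in $\mathbb R^n$ with center $c$ and signed radius $r$ has *augmented curvature-center coordinates*
$$(\bar b,b,z)=\Big(\frac{|c|^2-r^2}{r},\ \frac1r,\ \frac cr\Big)\in\mathbb R^{n+2}.$$
Its interior is its bounded side if $r>0$ and its unbounded side if $r<0$. Hyperplanes count as spheres: the one with interior $\{p:u\cdot p>d\}$, where $|u|=1$, has coordinates $(2d,0,u)$.

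A *Descartes configuration* is a list of $n+2$ pairwise tangent oriented spheres with distinct points of tangency, whose interiors are disjoint or become so when all orientations are reversed. Their coordinates form the rows of a square matrix $W$. By Lagarias, Mallows and Wilks [2, Theorem 3.3], these matrices are exactly the real solutions of
$$W^TQ_DW=Q_W,\qquad Q_D=I_{n+2}-\tfrac1n\mathbf 1\mathbf 1^T,\qquad Q_W=\begin{pmatrix}0&-4&0\\-4&0&0\\0&0&2I_n\end{pmatrix},\tag{1}$$
where $\mathbf 1$ is the all-ones column. This translation involves no arithmetic. For completeness it is proved in the Appendix.

**Theorem 1.** *The following are equivalent.*

- **(a)** *Some Descartes configuration in $\mathbb R^n$ has a rational matrix $W$.*
- **(b)** *Either $n=2k^2$ for an integer $k$, or $n=m^2$ for an odd integer $m$.*
- **(c)** *Some Descartes configuration in $\mathbb R^n$ has an integer matrix $W$.*

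### Previous work

The equivalence (a)⇔(b) is the main arithmetic theorem of Graham, Lagarias, Mallows, Wilks and Yan [1, Theorem 6.3]. They prove (a)⇒(b) by taking determinants, and we keep that argument. For (b)⇒(a), they diagonalize $Q_D$ by a recursion and invoke Hasse–Minkowski. They then compare $p$-adic invariants modulo 8, with separate case analyses for odd $p$ and for $p=2$. They note that this gives no bound on denominators, and ask whether (c) holds in any dimension $n\ge3$ [1, §6.2 and §8].

I know of no later published proof of their theorem, but another can be assembled from work on regular simplices. Two parallel hyperplanes with $n$ mutually tangent equal spheres between them form a Descartes configuration. This reduces (b)⇒(a) to finding a regular $(n-1)$-simplex of edge 1 in $\mathbb Q^{n-1}$. Such problems go back to Schoenberg [3]; see also Chilakamarri [4], Elsholtz and Klotz [5], Kominers [6] and Swanepoel [7].

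The shortest argument I know along that route combines Witt cancellation with the isometries
$$\langle2,2\rangle\cong\langle1,1\rangle,\qquad \langle1,-1\rangle\perp q_{n-1}\cong n\cdot\langle2\rangle\perp\langle-2n\rangle,$$
where $q_{n-1}$ is the form of the unit simplex. The second isometry is recorded, with earlier sources, in [7, §5]. These are statements over $\mathbb Q$, and they do not by themselves give (c).

### What is new

Section 2 proves (b)⇒(c) by exhibiting the columns of $W$. The check uses one identity, (2), which is a relative of the second isometry above and applies directly to $Q_D$. It needs no local–global principle, no Witt cancellation, no diagonalization and no reduction to simplices. To my knowledge, both the construction and conclusion (c) are new.

The later sections are not needed for Theorem 1. Section 3 gives short proofs of the other principal result of [1], the presentations of the Apollonian groups. Section 4 draws two consequences.

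## 2. Proof of Theorem 1

The implication (c)⇒(a) is trivial.

**(a)⇒(b).** The eigenvalues of $Q_D$ are $1$, with multiplicity $n+1$, and $-2/n$. Also $\det Q_W=-2^{n+4}$. So (1) gives $(\det W)^2=2^{n+3}n$. If $n$ is odd, then $n$ is a square. If $n$ is even, then $2n$ is a square, so $n=2k^2$.

**(b)⇒(c).** Write $\sigma(x)$ for the sum of the coordinates of $x\in\mathbb R^{n+2}$, and put
$$B(x,x')=x^TQ_Dx'=x\cdot x'-\frac{\sigma(x)\sigma(x')}{n}.$$
We need $n+2$ integer columns whose Gram matrix under $B$ is $Q_W$.

*The identity.* Let
$$v=(0,2,1,1,\dots,1)^T\in\mathbb Z^{n+2}.$$
Then $\sigma(v)=n+2$ and $v\cdot v=n+4$. If the first two coordinates of $y$ are equal, then $v\cdot y=\sigma(y)$. Hence $B(v,v)=-4/n$ and $B(v,y)=-2\sigma(y)/n$. For two such vectors $y,y'$, bilinearity gives
$$B(y+tv,\ y'+t'v)=y\cdot y'-\frac{(\sigma(y)+2t)(\sigma(y')+2t')}{n}.$$
With the notation $[y,s]=y+\frac{s-\sigma(y)}2\,v$, this reads
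$$B\big([y,s],[y',s']\big)=y\cdot y'-\frac{ss'}{n}.\tag{2}$$

*The columns.* Let $e_1,\dots,e_{n+2}$ be the standard basis. Let $h_1,\dots,h_n,h$ be the $n+1$ pairwise orthogonal vectors
$$e_1+e_2,\quad e_3+e_4,\quad e_3-e_4,\quad e_5+e_6,\quad e_5-e_6,\quad\dots$$
The list ends with $h=e_{n+1}-e_{n+2}$ if $n$ is even, and with the unpaired vector $h=e_{n+2}$ if $n$ is odd. In each of these vectors the first two coordinates are equal, and $h_i\cdot h_i=2$. Define $W$ by its columns:
$$W=\begin{cases}\big(\,[-h,2k],\ \ [h,2k],\ \ [h_1,0],\dots,[h_n,0]\,\big)&\text{if }n=2k^2,\\[4pt] \big(\,[-2h,2m],\ \ [h,m],\ \ [h_1,0],\dots,[h_n,0]\,\big)&\text{if }n=m^2,\ m\text{ odd}.\end{cases}$$

*The check.* Each column $[y,s]$ has $s\equiv\sigma(y)\pmod 2$, so $W$ is an integer matrix. By (2), the last $n$ columns have Gram matrix $2I_n$ and are $B$-orthogonal to the first two.

In the first case $h\cdot h=2=(2k)^2/n$, and in the second $h\cdot h=1=m^2/n$. So in both cases (2) shows that each of the first two columns has $B$-square $0$, and that their $B$-product is $-2-2=-4$. This is (1). ∎

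**Example.** For $n=9$ the construction gives a hyperplane, eight unit spheres and two spheres of radius $\frac12$:
$$W=\left(\begin{array}{rr|rrrrrrrrr}
0&0&1&0&0&0&0&0&0&0&0\\
8&2&-1&-2&0&-2&0&-2&0&-2&0\\
4&1&-1&0&1&-1&0&-1&0&-1&0\\
4&1&-1&0&-1&-1&0&-1&0&-1&0\\
4&1&-1&-1&0&0&1&-1&0&-1&0\\
4&1&-1&-1&0&0&-1&-1&0&-1&0\\
4&1&-1&-1&0&-1&0&0&1&-1&0\\
4&1&-1&-1&0&-1&0&0&-1&-1&0\\
4&1&-1&-1&0&-1&0&-1&0&0&1\\
4&1&-1&-1&0&-1&0&-1&0&0&-1\\
2&2&-1&-1&0&-1&0&-1&0&-1&0
\end{array}\right).$$

## 3. Presentations of the Apollonian groups

Let $R_j(a)$ be the involution of $\mathbb R^{n+2}$ that replaces $x_j$ by
$$a\sum_{i\ne j}x_i-x_j\tag{3}$$
and fixes the other coordinates. The *Apollonian group* $\mathcal A_n$ is generated by the matrices $R_j\big(\frac2{n-1}\big)$, for $1\le j\le n+2$. The *dual Apollonian group* $\mathcal A_n^\perp$ is generated by the matrices $R_j(2)^T$.

**Theorem 2.** *On these generators, the groups have the following presentations.*

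- *The groups $\mathcal A_n$ for $n\neq3$, and $\mathcal A_n^\perp$ for all $n\geq 2$, have defining relations $s_j^2=1$.*
- *The group $\mathcal A_3$ has defining relations $s_j^2=1$ and $(s_is_j)^3=1$ for $i\ne j$.*

These Coxeter groups are hyperbolic in the sense that their cosine matrices, $2I-\mathbf 1\mathbf 1^T$ and $\frac12(3I_5-\mathbf 1\mathbf 1^T)$ respectively, have signature $(n+1,1)$.

The statements about $\mathcal A_n$ for $n\ge3$ are Theorems 5.1 and 5.2 of [1]. Case 1 below streamlines the rational-root argument given there. Case 2 is the familiar growth argument for the planar Apollonian group. Case 3 specializes the standard proof of Tits's faithfulness theorem [8, §5.4], and replaces the long analysis of words in [1].

**Proof.** Write $R_j=R_j(a)$. Call a word $R_{j_t}\cdots R_{j_1}$ *reduced* if consecutive indices differ. In Cases 1 and 2 we show that no reduced word of length $t\ge1$ is the identity.

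*Case 1: $a=2/(n-1)$ with $n\ge4$.* Treat $a$ for the moment as an indeterminate. Apply the word to a basis vector $e_{j_0}$ with $j_0\ne j_1$. By (3) and induction on $t$, coordinate $j_t$ of the result is a monic integer polynomial in $a$ of degree $t$, and the other coordinates are integer polynomials of lower degree.

If the word were the identity at $a=2/(n-1)$, this rational number would be a root of a monic integer polynomial, hence an integer. But $0<2/(n-1)<1$.

*Case 2: $a=2$.* Apply the word to $\mathbf 1$. After the first step all coordinates are positive, and the one just changed is the unique largest. This property persists. Indeed, if the largest coordinate is $M$, the next step replaces some $x_j<M$ by a number at least $2M-x_j>M$. So the word does not fix $\mathbf 1$. This settles $\mathcal A_2$ and, by transposition, every $\mathcal A_n^\perp$.

*Case 3: $a=1$ and $n=3$.* Here $R_je_j=-e_j$, and $R_je_i=e_i+e_j$ for $i\ne j$. Thus $R_iR_jR_i$ acts by
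$$e_i\mapsto-e_j,\qquad e_j\mapsto-e_i,\qquad e_l\mapsto e_l+2e_i+2e_j\quad(l\ne i,j).$$
This is symmetric in $i$ and $j$, so $(R_iR_j)^3=I$.

Let $G$ be the abstract group with the stated presentation, acting on $\mathbb R^5$ through $s_j\mapsto R_j$. We must show that the action is faithful. Let $\ell$ be word length in $G$. The relators have even length, so $\ell(gs_i)=\ell(g)\pm1$.

We claim that *if $\ell(gs_i)>\ell(g)$, then $ge_i\ge0$ coordinatewise.* We use induction on $\ell(g)$, the case $g=1$ being clear. Write $g=us_j$ with $\ell(u)=\ell(g)-1$. Then $j\ne i$, and there are two possibilities.

- If $\ell(us_i)>\ell(u)$, then $ge_i=ue_i+ue_j\ge0$ by induction.
- Otherwise $g=u's_is_j$ with $\ell(u')=\ell(g)-2$. Since $gs_i=(u's_j)s_is_j$, we have $\ell(u's_j)\ge\ell(gs_i)-2>\ell(u')$. So $ge_i=u'e_j\ge0$ by induction.

This proves the claim. Now let $g\ne1$, and write $g=us_j$ with $\ell(u)<\ell(g)$. The claim gives $ge_j=-ue_j\le0$, so $g$ acts nontrivially. ∎

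## 4. Two consequences

An *Apollonian cluster ensemble* is an orbit $\mathcal A_nW$, where $W$ solves (1). For a finite set $S$ of primes, call a rational matrix *$S$-integral* if all primes in its denominators lie in $S$.

It is remarked in [1, §6.2] that, for a specific $S$, it seems difficult to determine the dimensions in which (1) has an $S$-integral solution. By Theorem 1 the answer is condition (b), whatever $S$ is. For whole ensembles the answer is as follows.

**Corollary 3.** *Let $q$ be the denominator of $2/(n-1)$ in lowest terms. An Apollonian cluster ensemble consisting of $S$-integral matrices exists if and only if $n$ satisfies* (b) *and $S$ contains every prime factor of $q$.*

**Proof.** If both conditions hold, take the orbit of the integer matrix in Section 2.

Conversely, suppose that $UW$ is $S$-integral for all $U\in\mathcal A_n$. Then (b) holds by Theorem 1. Let $p\notin S$ be prime. Since $U=(UW)W^{-1}$, the power of $p$ in the denominators of $U$ is bounded independently of $U$. But, as in Case 1 above, a reduced word of length $t$ has an entry that is a monic integer polynomial of degree $t$ in $2/(n-1)$. That entry has denominator exactly $q^t$. Hence $p\nmid q$. ∎

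The next corollary answers another question from [1, §8]. Let $Q_L=\operatorname{diag}(-1,1,\dots,1)$, of size $n+2$.

**Corollary 4.** *Over $\mathbb Q$, the form $Q_D$ is equivalent to $Q_L$ if and only if $n=2k^2$. The form $Q_W$ is equivalent to $Q_L$ if and only if $n$ is even.*

**Proof.** Necessity follows from determinants, as noted in [1, §3.1].

If $n$ is even, the identities
$$-8xy=(x-2y)^2-(x+2y)^2,\qquad 2x^2+2y^2=(x+y)^2+(x-y)^2$$
show that $Q_W$ is equivalent to $Q_L$. If $n=2k^2$, then $Q_D$ is also equivalent to $Q_W$, by Theorem 1. ∎

## Appendix. Why equation (1) describes Descartes configurations

This is the result of [2] quoted in Section 1. It is also the starting point of [1].

For rows $w=(\bar b,b,z)$ and points $x\in\mathbb R^n$, put
$$\langle w,w'\rangle=2wQ_W^{-1}w'^T=z\cdot z'-\tfrac12(b\bar b'+\bar bb'),\qquad f_w(x)=b|x|^2-2z\cdot x+\bar b.$$
Inverting (1) shows that it is equivalent to $WQ_W^{-1}W^T=Q_D^{-1}=I-\frac12\mathbf 1\mathbf 1^T$. In terms of the rows $w_i$ of $W$, this says
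$$\langle w_i,w_i\rangle=1,\qquad\langle w_i,w_j\rangle=-1\quad(i\ne j).\tag{4}$$

The rows with $\langle w,w\rangle=1$ are exactly the coordinate rows of oriented spheres, and the interior of such a sphere is $\{f_w<0\}$. By substitution, $\langle w,w'\rangle=-1$ means:

- $|c-c'|=|r+r'|$, for two spheres;
- $d-u\cdot c=r$, for a sphere and a hyperplane;
- $u'=-u$, for two hyperplanes.

For distinct spheres, each condition says that they are tangent, possibly at $\infty$, with opposite normals. So every Descartes configuration satisfies (4).

Conversely, assume (4). Then $W$ is invertible, so its rows describe distinct, pairwise tangent spheres. For $i\neq j$, the vector $w_i+w_j$ is nonzero and null. It therefore equals $\lambda(|p|^2,1,p)$, or $\lambda(1,0,0)$, in which case we set $p=\infty$. Accordingly $f_{w_i}+f_{w_j}$ equals $\lambda|x-p|^2$ or $\lambda$, and $p$ is the point of tangency.

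By (4), the null vectors of two different pairs have product $-2$ or $-4$. In terms of their parameters, this product is $-\frac12\lambda\lambda'|p-p'|^2$ if both points are finite, $-\frac12\lambda\lambda'$ if exactly one is, and $0$ if neither is. So the points of tangency are distinct, and all the $\lambda$ have the same sign. After reversing all orientations if necessary, $f_{w_i}+f_{w_j}\ge0$ for all $i\ne j$. The interiors are then disjoint. ∎
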